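\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bE}{\mathbb{E}}
\numberwithin{equation}{section}

\title[Sharp symmetric epiperimetric inequalities]{Sharp symmetric epiperimetric inequalities and optimal decay-growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

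\begin{document}

\begin{abstract}
We sharpen the decay-growth estimate and the free-boundary epiperimetric inequalities of Edelen, Spolaor and Velichkov. The decay-growth estimate is proved under optimal integral conditions on the modulus and the errors. For the Alt-Caffarelli functional we remove all assumptions on the free boundary of the trace, which gives uniqueness of smooth tangent cones for almost-minimizers. For the obstacle problem we find the optimal inequality: the exponent is $\frac{n-3}{n+1}$ for positive energies when $n\ge4$, one logarithm is lost when $n=3$, and nothing is lost for negative energies. We also compute the exact rate of convergence at every anomalous point of the lower strata.
\end{abstract}

\maketitle

\section{Introduction}

We study how a minimizer or almost-minimizer $u$ of an energy in $\R^n$, $n\ge2$, drifts from one scale to another. Write $S=\del B_1$, and $\|\cdot\|$ for the norm of $L^2(S)$. Given a homogeneity $d$, let $u_r=r^{-d}u(r\cdot)$, and let $z_r$ be the $d$-homogeneous extension of $u_r|_S$. Edelen, Spolaor and Velichkov \cite{EdSV} showed that the total drift $\int\|\del_ru_r\|dr$ is controlled by two properties of the energies $E(r)=\cE(u_r)$ and $F(r)=\cE(z_r)$:
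\begin{enumerate}
\item \emph{Almost-monotonicity}:
\begin{equation}\label{eqn:mono}
rE'\ge c_E(F-E)+c_E\|r\del_ru_r\|^2-\lambda(r).
\end{equation}
\item \emph{Symmetric epiperimetric inequality}:
\begin{equation}\label{eqn:epi}
E\le F-\omega(F)+\lambda(r).
\end{equation}
\end{enumerate}
In their work $\omega(s)=\eps|s|^{1+\gamma}$ with $\gamma\in[0,1)$, and $\lambda(r)=\Lambda_+r^\alpha+\Lambda_-r^{-\alpha}$.

In this paper we determine which $\omega$ and $\lambda$ suffice, and we strengthen \eqref{eqn:epi} for the two free-boundary problems treated in \cite{EdSV}. Informally, Section \ref{sec:decay} proves the following.

\begin{theorem}
Let $E$ be bounded, and let $\lambda$ be a sum of two nonnegative monotone functions with $\int\lambda\,dr/r<\infty$. Then \eqref{eqn:mono}, \eqref{eqn:epi} imply a decay-growth estimate, and the total drift is finite provided
\begin{equation}\label{eqn:dini}
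\int_{-1}^1\frac{ds}{\sqrt{\omega(s)}}<\infty,\qquad\int\sqrt{\lambda(r)}\,\frac{dr}{r}<\infty.
\end{equation}
Neither condition can be weakened.
\end{theorem}

We state our epiperimetric inequalities in terms of the \emph{deficit} of a nonnegative trace $z\in H^1(S)$,
\[
\cD(z)=\cE(r^dz)-\min\{\cE(h):0\le h\in H^1(B_1),\ h|_S=z\}\ge0.
\]
A bound $\cD(z)\ge\omega(\cE(r^dz))$ gives \eqref{eqn:epi} for almost-minimizers.

\begin{example}\label{ex:ac}
Consider the Alt-Caffarelli functional $J(u,U)=\int_U|Du|^2+|\{u>0\}\cap U|$ of \cite{AC}, for which $d=1$. Fix a nonzero homogeneous minimizer $u_0=r\sigma(\theta)$ whose free boundary is regular away from $0$, and set
\[
W(u)=J(u,B_1)-\int_Su^2,\qquad\cE(u)=W(u)-W(u_0).
\]
Let $\Omega=\{\sigma>0\}$, and let $\Omega_\xi\subset S$ be the perturbation of $\Omega$ bounded by the normal graph of $\xi:\del\Omega\to\R$. Building on \cite{EnSV}, \cite[Theorem 1.3]{EdSV} provides $\delta_0,\eps_0>0$ and $\gamma\in[0,1)$, depending on $\sigma$, such that
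\begin{equation}\label{eqn:old}
\cD(z)\ge\eps_0|\cE(rz)|^{1+\gamma}
\end{equation}
whenever
\begin{equation}\label{eqn:graph}
\{z>0\}=\Omega_\xi,\qquad\|\xi\|_{C^{2,\alpha}}<\delta_0,\qquad\|z-\sigma\|_{H^1(S)}<\delta_0.
\end{equation}
We show that closeness in $L^2$ is enough, with no loss in the exponent.

\begin{theorem}[Symmetric log-epi for arbitrary traces]\label{thm:ac}
Let $\gamma$ be as in \eqref{eqn:old}. There are $\delta(\sigma),\eps(\sigma)>0$ such that every nonnegative $z\in H^1(S)$ with $\|z-\sigma\|<\delta$ satisfies
\[
\cD(z)\ge\eps\min\{1,|\cE(rz)|\}^{1+\gamma}.
\]
\end{theorem}

An epiperimetric inequality for general traces was known in the plane \cite{SV}. Uniqueness of $u_0$ as a blow-up was proved for minimizers in \cite{EnSV}, and recently for Lipschitz stationary solutions by Carducci and Velichkov \cite{CV}; see \cite{CT} for the Alt-Phillips functional. The proofs in \cite{EnSV,CV} use the equation to parametrize the free boundary smoothly. An almost-minimizer solves no equation, and its traces need not satisfy \eqref{eqn:graph}. Theorem \ref{thm:ac} gives uniqueness in this class (Theorem \ref{thm:ac-unique}).
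\end{example}

\begin{example}\label{ex:ob}
Consider the obstacle problem $\Delta u=\chi_{\{u>0\}}$, $u\ge0$, for which $d=2$. The blow-ups at singular points form the set $\cB=\{\frac12x\cdot Ax:A\ge0,\ \mathrm{tr}A=1\}$, and the Weiss energy \cite{We}, normalized to vanish on $\cB$, is
\[
\cE(u)=\int_{B_1}(|Du|^2+2u)-2\int_Su^2-\Theta,\qquad\Theta=\frac{\haus^{n-1}(S)}{2n(n+2)}.
\]
The half-space solutions have energy $-\Theta/2$. For $n\ge3$, traces near $\cB$ and positive energies, Colombo, Spolaor and Velichkov \cite{CSV} obtained the exponent $\gamma=\frac{n-1}{n+3}$. The symmetric inequality \cite[Proposition 4.2]{EdSV} is proved with a larger exponent. Define, for $0<s\le1$,
\[
\omega_1(s)=s,\qquad\omega_2(s)=\frac{s}{\log(e/s)},\qquad\omega_m(s)=s^{1+\frac{m-2}{m+2}}\quad(m\ge3),
\]
and put $\omega_m(s)=|s|$ for $s\le0$ and $\omega_m(s)=1$ for $s\ge1$.

\begin{theorem}[Optimal inequality for the obstacle problem]\label{thm:ob}
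Given $\eta>0$, there is an $\eps(n,\eta)>0$ such that every nonnegative $z\in H^1(S)$ with $\cE(r^2z)\ge-\Theta/2+\eta$ satisfies
\begin{equation}\label{eqn:ob}
\cD(z)\ge\eps\,\omega_{n-1}(\cE(r^2z)).
\end{equation}
If $\|z-p_*\|\le2\,\mathrm{dist}_{L^2(S)}(z,\cB)$ for some $p_*\in\cB$ of rank $m\le n-1$, then \eqref{eqn:ob} holds with $\omega_m$ in place of $\omega_{n-1}$.
\end{theorem}

No closeness to $\cB$ is assumed in \eqref{eqn:ob}. For $n\ge4$ the exponent is $\gamma=\frac{n-3}{n+1}$ for positive energies and $\gamma=0$ for negative ones. The modulus and the threshold $-\Theta/2$ are optimal (Corollary \ref{cor:sharp} and Remark \ref{rem:negative}). Optimality comes from the next theorem.

\begin{theorem}[Exact rates at singular points]\label{thm:rate}
Let $u\in H^1(B_1)$ solve the obstacle problem, and let $0$ be a singular point whose blow-up $p_*$ has rank $m\in\{2,\dots,n-1\}$. Set $L=\{p_*=0\}$.
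\begin{enumerate}
\item If $\cE(u)\le1$, then for $r\le1/2$
\begin{equation}\label{eqn:rate}
\|u_r-p_*\|\le\begin{cases}C(n)\exp\big(-c(n)\sqrt{|\log r|}\big)&m=2,\\ C(n)|\log r|^{-\frac2{m-2}}&m\ge3.\end{cases}
\end{equation}
\item Either $\|u_r-p_*\|=O(r)$, or the following holds as $r\to0$. If $m=2$,
\[
\|u_r-p_*\|=\exp\big(-(2+o(1))\sqrt{|\log r|}\big).
\]
If $m\ge3$, there are $j\in\{1,\dots,n-m\}$, a constant $a(p_*,j)>0$ and $j$-dimensional subspaces $V_r\subset L$ such that, with $\pi$ denoting orthogonal projection,
\[
\Big\||\log r|^{\frac2{m-2}}(u_r-p_*)-a\Big(\frac jm|\pi_{L^\perp}x|^2-|\pi_{V_r}x|^2\Big)\Big\|\to0.
\]
\end{enumerate}
\end{theorem}

The points in the second alternative are the \emph{anomalous} points of the lower strata, discovered by Figalli and Serra \cite{FS}. They showed that such points exist, that the convergence there is slower than any power of $r$, and that the second blow-ups are harmonic quadratic forms of a special type. Our proof of part (2) starts from their result.
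\end{example}

Several ideas are borrowed. The first integral in \eqref{eqn:dini} is a desingularizing function in the sense of Kurdyka \cite{Ku}. Theorem \ref{thm:ac} rests on a selection principle in the spirit of Cicalese and Leonardi \cite{CL}, and on an inner-variation identity familiar from weighted energy-dissipation functionals \cite{RSSS}. The Fourier splitting behind Theorem \ref{thm:ob} follows \cite{CSV}. The gain in the exponent comes from a capacity bound; Savin and Yu \cite{SY} used a bound of this kind to improve the exponent for the thin obstacle problem. Rates of the shape \eqref{eqn:rate} also occur in the melting of radial ice balls \cite{HV}.

We do not treat Alt-Caffarelli cones with non-isolated singularities, or the currents considered in \cite{EdSV}. We also do not prove that $V_r$ converges when $j<n-m$.

Section \ref{sec:decay} contains the abstract estimate, Section \ref{sec:ac} deals with the Alt-Caffarelli functional, and Section \ref{sec:ob} with the obstacle problem.

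\section{An abstract decay-growth theorem}\label{sec:decay}

A \emph{modulus} is a continuous function $\omega:\R\to[0,\infty)$ which is nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, and satisfies $0<\omega(s)\le|s|/2$ for $s\ne0$. Fix $0\le r_1<r_3\le\infty$.

\begin{ass}\label{ass}
The curve $r\mapsto u_r\in L^2(S)$ is locally absolutely continuous on $(r_1,r_3)$. The function $E$ is right-continuous and $BV_{loc}$, and the singular part of its derivative is nonnegative. Inequalities \eqref{eqn:mono}, \eqref{eqn:epi} hold a.e.\ for some function $F$, some $c_E\in(0,1]$ and some modulus $\omega$. Finally $\lambda=\lambda_++\lambda_-$, where $\lambda_+\ge0$ is nondecreasing, $\lambda_-\ge0$ is nonincreasing, and $\int_{r_1}^{r_3}\lambda\,dr/r<\infty$.
\end{ass}

We treat the accumulated error as a second energy, with a modulus $\mu$ of its own. Set
\[
P_+(r)=\int_{r_1}^r\lambda_+\frac{d\rho}\rho,\qquad P_-(r)=\int_r^{r_3}\lambda_-\frac{d\rho}\rho,\qquad G=E+4P_+-4P_-.
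\]
For $\tau>0$ let $\mu(\pm\tau)=\inf\{\lambda_\pm(r):P_\pm(r)\ge\tau\}\in(0,\infty]$. Define
\[
\tilde\omega(\tau)=\min\{\omega(\tau/4),\mu(\tau/8)\}\quad(\tau\ne0),\qquad\tilde\omega(0)=0.
\]

\begin{theorem}[Decay-growth]\label{thm:main}
Under Assumptions \ref{ass}, the following hold for $r_1<s<r<r_3$.
\begin{enumerate}
\item $G$ is nondecreasing, and $rG'\ge c_E\big(\tilde\omega(G)+\|r\del_ru_r\|^2\big)$ a.e.
\item We have the Dini estimate
\begin{align*}
\int_s^r\|\del_\rho u_\rho\|d\rho&\le\frac1{2c_E}\int_{G(s)}^{G(r)}\frac{d\tau}{\sqrt{\tilde\omega(\tau)}}\\
&\le\frac2{c_E}\int_{G(s)/4}^{G(r)/4}\frac{d\tau}{\sqrt{\omega(\tau)}}+\frac4{c_E}\int_{r_1}^{r_3}\big(\sqrt{\lambda_+}+\sqrt{\lambda_-}\big)\frac{d\rho}\rho.
\end{align*}
\item If $G$ does not vanish on $[s,r]$, then $c_E\log(r/s)\le\int_{G(s)}^{G(r)}d\tau/\tilde\omega(\tau)$. Thus $|G|$ decays at a definite rate while $G<0$, and grows at a definite rate while $G>0$.
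\end{enumerate}
\end{theorem}

\begin{remark}
If $\lambda_\pm=\Lambda_\pm r^{\pm\alpha}$, then $P_\pm\le\lambda_\pm/\alpha$, so $\mu(\tau)\ge\alpha|\tau|$. If also $\omega(s)=\eps\min\{1,|s|\}^{1+\gamma}$, then $\tilde\omega(\tau)\ge c|\tau|^{1+\gamma}$ on bounded sets. Evaluating the integrals recovers \cite[Theorem 2.2]{EdSV}, up to the normalization of $G$.
\end{remark}

\begin{remark}
Both conditions in \eqref{eqn:dini} are needed. Take $c_E=1$, and let $u_r$ run around a unit circle in $L^2(S)$ with angle $\vartheta(r)$, $0<r<1$. If $\int_0^1\sqrt\lambda\,dr/r=\infty$, take $E=F=0$ and $r\vartheta'=\sqrt\lambda$. If $\int_0^1\omega^{-1/2}=\infty$, take $\lambda=0$, a positive solution of $rE'=2\omega(2E)$, $F=E+\omega(2E)\le2E$, and $r\vartheta'=\sqrt{\omega(2E)}$. In both cases \eqref{eqn:mono}, \eqref{eqn:epi} hold and $u_r$ has no limit as $r\to0$. If $\int_{-1}^0\omega^{-1/2}=\infty$, the same happens as $r\to\infty$ with $E<0$, $rE'=2\omega(E)$, $F=E+\omega(E)$ and $r\vartheta'=\sqrt{\omega(E)}$.
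\end{remark}

\begin{cor}[Uniqueness at $0$ and $\infty$]\label{cor:unique}
Suppose in addition that $E$ is bounded and \eqref{eqn:dini} holds. Then $u_r$ has limits $u_{r_1},u_{r_3}$ in $L^2(S)$ at both ends. If $r_1=0$, then $G(0^+)=0$ and
\[
\|u_r-u_{r_1}\|\le\frac1{2c_E}\int_0^{G(r)}\tilde\omega^{-1/2}.
\]
The analogous statement holds if $r_3=\infty$. If $r_1=0$ and $r_3=\infty$, then $\del_ru_r\equiv0$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
$G$ is bounded and monotone, so the curve has finite length by (2). A nonzero limit of $G$ at $0$ or at $\infty$ would contradict (3). The remaining claims follow from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $y=\|r\del_ru_r\|$. By \eqref{eqn:epi}, the quantity $F-E+2\lambda$ is at least $\omega(F)$, and also at least $|F-E|$. If $|F-E|\ge|E|/2$, then $|F-E|\ge\omega(E/2)$. Otherwise $F$ has the sign of $E$ and $|F|\ge|E|/2$, so $\omega(F)\ge\omega(E/2)$. In either case \eqref{eqn:mono} gives
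\begin{equation}\label{eqn:ode}
rE'\ge c_E\,\omega(E/2)+c_Ey^2-3\lambda.
\end{equation}
Hence $rG'\ge c_E(\omega(E/2)+\lambda+y^2)$. If $G>0$, then $E\ge G/2$ or $P_+\ge G/8$. If $G<0$, then $E\le G/2$ or $P_-\ge|G|/8$. In all cases $\omega(E/2)+\lambda\ge\tilde\omega(G)$, which proves (1).

Where $G\ne0$, (1) gives $y/r\le G'/(2c_E\sqrt{\tilde\omega(G)})$ and $c_E/r\le G'/\tilde\omega(G)$. Almost everywhere on $\{G=0\}$ we have $G'=0$, and so $y=0$. Since $G$ is monotone, $\int_s^r\phi(G)G'\le\int_{G(s)}^{G(r)}\phi$ for every Borel $\phi\ge0$. This proves (3) and the first inequality in (2).

Finally, $P_\pm$ is strictly monotone where it is positive, so there $\mu(\pm P_\pm(r))=\lambda_\pm(r)$. Substituting $\tau=P_\pm(r)$ gives
\[
\int_0^\infty\mu(\pm\tau)^{-1/2}d\tau=\int_{r_1}^{r_3}\sqrt{\lambda_\pm}\,\frac{dr}r.
\]
The second inequality in (2) now follows from $\tilde\omega(\tau)^{-1/2}\le\omega(\tau/4)^{-1/2}+\mu(\tau/8)^{-1/2}$.
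\end{proof}

\section{Almost-minimizers of the Alt-Caffarelli functional}\label{sec:ac}

We use the notation of Example \ref{ex:ac}. For nonnegative $z\in H^1(S)$ let
\[
\cF(z)=\int_S\big(|\nabla z|^2-(n-1)z^2\big)+\haus^{n-1}(\{z>0\})=nW(rz).
\]
If $u(e^{-t}\theta)=e^{-t}v(t,\theta)$, an integration by parts in the radial variable gives
\begin{equation}\label{eqn:slice}
W(u)=\int_0^Te^{-nt}\big(\|\dot v(t)\|^2+\cF(v(t))\big)dt+e^{-nT}W(u_{e^{-T}}).
\end{equation}
Differentiating in $T$ gives the Weiss identity $rE'=n(F-E)+\|r\del_ru_r\|^2$.

Let $\lambda$ be as in Assumptions \ref{ass}. We call a nonnegative $u\in H^1_{loc}(B_{r_3})$ \emph{$\lambda$-minimizing on $(r_1,r_3)$} if
\[
J(u,B_r)\le J(h,B_r)+\lambda(r)r^n\quad\text{whenever }r\in(r_1,r_3),\ h-u\in H^1_0(B_r).
\]
Only balls centered at $0$ are involved, so $u$ need not even be continuous.

\begin{theorem}[Propagation of closeness and uniqueness]\label{thm:ac-unique}
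Let $u$ be $\lambda$-minimizing on $(r_1,r_3)$, with $\Lambda:=\int_{r_1}^{r_3}(\lambda+\sqrt\lambda)\,dr/r<\infty$.
\begin{enumerate}
\item Given $\eta>0$ there is a $\delta'(\sigma,\eta)>0$ with the following property. If $\Lambda\le\delta'$, $|E|\le\delta'$ on $(r_1,r_3)$, and $\|u_\rho-\sigma\|\le\delta'$ for one $\rho\in(r_1,r_3)$, then $\|u_r-\sigma\|\le\eta$ for all $r\in(r_1,r_3)$.
\item Suppose $r_1=0$ and $u_{\rho_i}\rightharpoonup u_0$ weakly in $H^1(B_1)$ for some $\rho_i\to0$. Then $\|u_r-\sigma\|\to0$ as $r\to0$, at the rate given by Corollary \ref{cor:unique}. The same holds at infinity if $r_3=\infty$ and $\rho_i\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Almost-minimality says $E\le F-\cD(u_r|_S)+\lambda$. By the Weiss identity and Theorem \ref{thm:ac}, Assumptions \ref{ass} hold on every interval where $\|u_r-\sigma\|<\delta$, with $c_E=1$, error $n\lambda$, and $\omega(s)=\eps\min\{1,|s|\}^{1+\gamma}$. Here we may assume $\eps\le1/2$.

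For (1), take the maximal interval around $\rho$ on which $\|u_r-\sigma\|<\min\{\eta,\delta\}$. By Theorem \ref{thm:main} the curve has length at most $C(\delta')^{(1-\gamma)/2}$ on it. For small $\delta'$ this interval must therefore be $(r_1,r_3)$.

For (2), note that $rE'\ge\|r\del_ru_r\|^2-n\lambda$ on all of $(r_1,r_3)$. Since $E(\rho_i)$ is bounded, $E$ has a finite limit $E_0$ at the end in question, and $\int\|r\del_ru_r\|^2dr/r$ converges there. By compactness of the trace and Cauchy-Schwarz, $\|u_r-\sigma\|\to0$ uniformly for $r\in[\rho_i/2,\rho_i]$. Integrating \eqref{eqn:ode} against $dr/r$ over these intervals gives $\omega(E_0/2)=0$. So $E_0=0$, and for every $\eta$ part (1) applies near that end.
\end{proof}

\begin{remark}
The condition on $\lambda$ in (2) is optimal. Let $\lambda$ be bounded and nondecreasing with $\int_0^1\sqrt\lambda\,dr/r=\infty$. Since $u_0$ is not radial, the rotations $R_\vartheta$ of some coordinate plane do not all preserve it. Put $u(x)=u_0(R_{\vartheta(|x|)}x)$ with $r\vartheta'=c\sqrt\lambda$. For small $c$, \eqref{eqn:slice} gives $\cE(u_r)\le\lambda(r)$, while the least energy with the same trace is $0$. So $u$ is $\lambda$-minimizing, and $u_r|_S$ has no limit.
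\end{remark}

\subsection{Proof of the symmetric log-epiperimetric inequality}

We replace $z$ by a slice of a minimizer of \eqref{eqn:slice} in which the weight $e^{-nt}$ is changed to $e^{-2nt}$. Running this minimizer at half speed gives a competitor for $W$ which saves three quarters of the kinetic energy. The deficit therefore controls the kinetic energy.

Let $X$ be the set of nonnegative $v\in H^1_{loc}([0,\infty)\times S)$ with $\int_0^\infty e^{-2nt}(\|\dot v\|^2+\|v\|_{H^1(S)}^2)dt<\infty$, and let
\[
I(v)=2n\int_0^\infty e^{-2nt}\big(\|\dot v(t)\|^2+\cF(v(t))\big)dt.
\]

\begin{lemma}[Selection principle]\label{lem:select}
For every nonnegative $z\in H^1(S)$, $I$ has a minimizer $v$ in $\{v\in X:v(0)=z\}$. There is a $\tau\in(1,2)$ such that $z'=v(\tau)$ lies in $H^1(S)$ and
\[
\sup_{0\le t\le3}\|v(t)-z\|^2+|\cE(rz')-\cE(rz)|+\cD(z')\le C(n)\cD(z).
\]
\end{lemma}

\begin{lemma}\label{lem:reg}
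Suppose each $v_i\in X$ minimizes $I$ for its own initial value, and $v_i\to\sigma$ in $L^2((0,3)\times S)$. Then for large $i$, $v_i(t)$ satisfies \eqref{eqn:graph} for all $t\in[1,2]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ac} given Lemmas \ref{lem:select}, \ref{lem:reg}]
There is a $\delta\in(0,1)$ such that $z'$ satisfies \eqref{eqn:graph} whenever $\|z-\sigma\|<\delta$ and $\cD(z)<\delta$. Otherwise Lemma \ref{lem:select} would produce a sequence contradicting Lemma \ref{lem:reg}. For such $z$, \eqref{eqn:old} gives
\[
|\cE(rz)|\le|\cE(rz')|+C\cD(z)\le(\cD(z')/\eps_0)^{\frac1{1+\gamma}}+C\cD(z)\le C(\sigma)\cD(z)^{\frac1{1+\gamma}}.
\]
If instead $\cD(z)\ge\delta$, the conclusion holds with $\eps=\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:select}]
Put $y=v-z$, so that $y(0)=0$. Integration by parts gives $n\int_0^Te^{-2nt}\|y\|^2\le\int_0^Te^{-2nt}\langle y,\dot y\rangle$, and hence
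\[
\int_0^\infty e^{-2nt}\|y\|^2\le n^{-2}\int_0^\infty e^{-2nt}\|\dot y\|^2.
\]
As $n-1<n^2$, the part of $I(z+y)$ which is quadratic in $y$ is coercive. The measure term is lower semicontinuous under a.e.\ convergence. So a minimizer $v$ exists by the direct method.

Set $k(t)=\|\dot v(t)\|^2$, $f(t)=\cF(v(t))$, and
\[
V(t)=2n\int_t^\infty e^{-2n(s-t)}(k+f)\,ds.
\]
Then $V'=2n(V-k-f)$. Comparison with the constant curve gives $V(0)=I(v)\le\cF(z)$.

Let $\psi\in C_c^\infty(0,\infty)$ and $\phi(s)=\int_0^s\psi$. For small $|a|$ define $v_a\in X$ by $v_a(s+a\phi(s))=v(s)$. Then
\[
I(v_a)=2n\int_0^\infty e^{-2n(s+a\phi)}\Big(\frac k{1+a\psi}+(1+a\psi)f\Big)ds.
\]
Differentiating at $a=0$ and using Fubini, we get $\int e^{-2ns}\psi\,(f-k-V)\,ds=0$. Therefore
\begin{equation}\label{eqn:equi}
f=V+k,\qquad V'=-4nk\qquad\text{a.e.}
\end{equation}

Let $h(e^{-t}\theta)=e^{-t}v(t/2,\theta)$. Then $h\in H^1(B_1)$ and $h|_S=z$. With $K=2n\int_0^\infty e^{-2nt}k\,dt$, formula \eqref{eqn:slice} gives
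\[
nW(h)=2n\int_0^\infty e^{-2ns}(\tfrac14k+f)\,ds=V(0)-\tfrac34K.
\]
Hence
\begin{equation}\label{eqn:gain}
\big(\cF(z)-V(0)\big)+\tfrac34K\le n\cD(z),
\end{equation}
and both terms on the left are nonnegative. For $t\le3$ this gives $\|v(t)-z\|^2\le3\int_0^3k\le C\cD(z)$.

Choose $\tau\in(1,2)$ such that $z'=v(\tau)\in H^1(S)$, \eqref{eqn:equi} holds at $\tau$, and $k(\tau)\le CK$. By \eqref{eqn:equi} and \eqref{eqn:gain},
\[
|\cF(z')-\cF(z)|\le k(\tau)+4n\int_0^\tau k+\big(\cF(z)-V(0)\big)\le C\cD(z).
\]

Finally, inside the ball of radius $e^{-2\tau}$ replace $h$ by the rescaling of a minimizer of $W$ with trace $z'$. Call the result $\tilde h$. By \eqref{eqn:slice} and \eqref{eqn:equi},
\begin{align*}
\cF(z)-n\cD(z)\le nW(\tilde h)&\le2n\int_0^\tau e^{-2ns}(k+f)\,ds+e^{-2n\tau}\big(f(\tau)-n\cD(z')\big)\\
&=V(0)+e^{-2n\tau}\big(k(\tau)-n\cD(z')\big).
\end{align*}
Since $V(0)\le\cF(z)$, we conclude $\cD(z')\le e^{4n}\cD(z)+k(\tau)/n\le C\cD(z)$.
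\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
Let $u_i(e^{-t}\theta)=e^{-t}v_i(t,\theta)$. We work on a fixed compact subannulus of $\{e^{-3}<|x|<1\}$, with constants independent of $i$. The integration by parts behind \eqref{eqn:slice} shows that $u_i$ locally minimizes
\begin{equation}\label{eqn:weighted}
\int|x|^n\big(|Du|^2+n|x|^{-2}u^2+\chi_{\{u>0\}}\big)dx.
\end{equation}
Downward variations give $\mathrm{div}(|x|^nDu_i)\ge0$. So the $u_i$ are locally bounded in $H^1$, and locally $u_i\le M$.

Let $B$ be a ball of small radius $\rho$, and let $h-u_i\in H_0^1(B)$. Truncation does not increase $J(h,B)$, so assume $0\le h\le M$. The Poincar\'e inequality and the bound $2|Dh|\le|Dh|^2+\chi_{\{h>0\}}$ give
\[
\int_B|h^2-u_i^2|\le C\rho\int_B|Dh-Du_i|\le C\rho\big(J(h,B)+J(u_i,B)\big).
\]
The weight $|x|^n$ varies on $B$ by a factor of at most $1+C\rho$. Hence $J(u_i,B)\le(1+C\rho)J(h,B)$.

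We use three properties of nonnegative functions with this almost-minimality \cite{DT,DET,DS}, each valid with uniform constants for small $\rho$.
\begin{itemize}
\item They are locally Lipschitz.
\item If $u\le c\rho$ on $B_\rho(x_0)$, then $u$ vanishes near $x_0$.
\item If $|u-((x-x_0)\cdot\nu)_+|\le c\rho$ on $B_\rho(x_0)$ for a unit vector $\nu$, then in a smaller concentric ball $\{u>0\}$ is the supergraph of a function with bounded $C^{1,\beta}$ norm.
\end{itemize}
The first two show that $u_i\to u_0$ locally uniformly, and that the free boundaries converge locally in Hausdorff distance. Since $u_0$ is regular, the third applies to $u_i$, for large $i$, near each $x_0\in\del\{u_0>0\}$.

In $\{u_i>0\}$ we have $\Delta u_i=-n|x|^{-2}(x\cdot Du_i-u_i)$, which is bounded. So the $u_i$ are uniformly $C^{1,\beta}$ up to the free boundary. In coordinates where $\nu=e_n$, it follows that $\del_nu_i\ge1/2$ on $\{u_i>0\}$ in a fixed neighborhood of $x_0$. Apply the hodograph transform \cite{KN}: $y=(x_1,\dots,x_{n-1},u_i(x))$ and $\psi_i(y)=x_n$. Then \eqref{eqn:weighted} becomes
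\[
\int_{\{y_n>0\}}|x|^n\Big(\frac{1+|D'\psi|^2}{\del_n\psi}+\big(1+n|x|^{-2}y_n^2\big)\del_n\psi\Big)dy,\qquad x=(y',\psi).
\]
The integrand is smooth, and has positive definite Hessian in $D\psi$ for $\del_n\psi>0$. Each $\psi_i$ is a $C^{1,\beta}$ critical point with free values on $\{y_n=0\}$, so it solves an elliptic equation with a conormal boundary condition. Difference quotients and Schauder estimates bound $\psi_i$ uniformly in $C^3$ on a smaller half-ball.

The free boundaries therefore converge in $C^{2,\alpha}$. As the limit cone is transverse to the spheres, $\{v_i(t)>0\}=\Omega_{\xi_i(t)}$ with $\xi_i(t)\to0$ in $C^{2,\alpha}$, uniformly for $t\in[1,2]$. The gradients $Du_i$ are bounded and converge locally uniformly away from $\del\{u_0>0\}$. So $v_i(t)\to\sigma$ in $H^1(S)$, again uniformly.
\end{proof}

\section{The obstacle problem}\label{sec:ob}

\subsection{Consequences and optimality}

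We use the notation of Example \ref{ex:ob}. Let $Q(f,g)=\int_S(\nabla f\cdot\nabla g-2nfg)$ and $Q(f)=Q(f,f)$. If $u=r^2v(r,\theta)$, then integration by parts gives, whenever the terms are integrable,
\begin{equation}\label{eqn:ob-slice}
\cE(u)=\int_0^1r^{n+1}\Big(r^2\|\del_rv\|^2+Q\big(v-\tfrac1{2n}\big)\Big)dr.
\end{equation}
The Weiss identity reads $rE'=(n+2)(F-E)+\|r\del_ru_r\|^2$. Solutions have $F-E=\cD(u_r|_S)\ge0$, so they satisfy \eqref{eqn:mono} with $c_E=1$ and $\lambda=0$.

\begin{proof}[Proof of Theorem \ref{thm:rate}(1) given Theorem \ref{thm:ob}]
By Monneau's formula \cite[Corollary 2.7]{FS}, $\|u_r-p\|$ is nondecreasing in $r$ for every $p\in\cB$. Hence
\[
\|u_r-p_*\|\le\|u_r-p\|+\|p_*-p\|\le2\|u_r-p\|.
\]
Also $F\ge E\ge0$. So Theorem \ref{thm:main} applies with $\omega=\eps\omega_m$ and $G=E\le1$.

For $m\ge3$, part (3) of that theorem gives $E\le C|\log r|^{-\frac{m+2}{m-2}}$, and Corollary \ref{cor:unique} gives $\|u_r-p_*\|\le CE^{\frac2{m+2}}$. For $m=2$ they give $|\log r|\le C\log^2(4e/E)$ and $\|u_r-p_*\|\le CE^{1/4}$.
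\end{proof}

\begin{cor}[Optimality of the modulus]\label{cor:sharp}
For $n\ge3$ there are nonnegative traces $z_i$, converging in $C^1(S)$ to an element of $\cB$, with $\cE(r^2z_i)>0$ and $\cD(z_i)\le C\omega_{n-1}(\cE(r^2z_i))$.
\end{cor}

\begin{proof}
Let $m=n-1$, and let $u$ satisfy the second alternative of Theorem \ref{thm:rate}(2); such a solution is given by Lemma \ref{lem:exist} below. Then $u_r\to p_*$ in $C^1$ and $F\ge E>0$. Suppose $\cD(u_r|_S)/\omega_m(F(r))\to\infty$ as $r\to0$. Then for every $M\ge1$ the preceding proof applies at small radii with $\omega(s)=\min\{M\omega_m(s),|s|/2\}$, which equals $M\omega_m(s)$ for small $s>0$. It yields \eqref{eqn:rate}, for small $r$, with $M|\log r|/2$ in place of $|\log r|$. For large $M$ this contradicts Theorem \ref{thm:rate}(2).
\end{proof}

\begin{remark}\label{rem:negative}
The half-space solutions have $\cD=0$, so the threshold $-\Theta/2$ cannot be reached. The constant traces $z>\frac1{2n}$ have negative energy and $\cD(z)=\frac2n|\cE(r^2z)|$, so the linear bound is optimal too. That bound gives a power rate of convergence at infinity in \cite[Corollary 4.3]{EdSV} for blow-downs in $\cB$, consistent with the classification of entire solutions in \cite{EFW}.
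\end{remark}

\subsection{Proof of the optimal epiperimetric inequality}

Here $c,C$ depend only on $n$, and $w=z-\frac1{2n}$. All our competitors move from $z$ along a segment.

\begin{lemma}\label{lem:segment}
If $0\le y\in H^1(S)$ and $b:=-Q(w,y-z)>0$, then
\[
\cD(z)\ge c\min\big\{b,\ b^2/\|y-z\|_{H^1}^2\big\}.
\]
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ the function $h=r^2(z+\tau(1-r)(y-z))$ is nonnegative and has trace $z$. With $c_0=\int_0^1r^{n+1}(1-r)dr$, formula \eqref{eqn:ob-slice} gives
\[
\cE(h)-\cE(r^2z)\le-2c_0\tau b+\tau^2\|y-z\|_{H^1}^2.
\]
Take $\tau=\min\{1,c_0b/\|y-z\|_{H^1}^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ob}]
Let $m=n-1$ for the first statement, and let $m$ be the rank of $p_*$ for the second. Split $w=w_-+w_0+w_+$ into spherical harmonics of degree less than, equal to, and greater than $2$. Put $a_\pm=|Q(w_\pm)|^{1/2}$, which is comparable to $\|w_\pm\|_{H^1}$, and
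\[
s=Q(w)=a_+^2-a_-^2=(n+2)\cE(r^2z).
\]
It suffices to bound $\cD(z)$ below by a multiple of $\omega_m(s)$, and we may assume $s\ne0$. Since $z\ge0$,
\begin{equation}\label{eqn:w0}
\|w_0\|\le C\int_Sz\le C(1+a_-).
\end{equation}
Fix $c_1(n)>0$ so that $c_1|w_-|\le a_-/(2n)$ pointwise. We distinguish three cases.

\smallskip
\emph{Case 1: $-c_1a_-/2\le s\le a_-^2$.} Here $a_->0$ and $a_+^2\le2a_-^2$, so $\|z\|_{H^1}\le C(1+a_-)$. Take $y=\frac1{2n}+c_1w_-/a_-\ge0$. Then $b=c_1a_-+s\ge c_1a_-/2$. Since $|s|\le a_-^2$ and $s\ge-C$, Lemma \ref{lem:segment} gives
\[
\cD(z)\ge c\min\{1,a_-^2\}\ge c\min\{1,|s|\}\ge c\,\omega_m(s).
\]

\emph{Case 2: $s>a_-^2$.} Here $a_+^2+a_-^2\le3s$. For every $y\in\cB$ the function $y-\frac1{2n}$ lies in the kernel of $Q$, so $b=s$. If $s\ge1$, take $y=\frac1{2n}$. Then $\|y-z\|_{H^1}^2\le Cs$ by \eqref{eqn:w0}, and $\cD(z)\ge cs$.

Assume $s<1$. Let $p$ be the quadratic form which equals $\frac1{2n}+w_0$ on $S$. Then $\Delta p=1$, $|D^2p|\le C$ and $\|z-p\|_{H^1}^2\le Cs$. Let
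\[
a=\max\{0,-\min_Sp\},\qquad y=\frac{p+a|x|^2}{1+2na}\in\cB.
\]
Then $\|y-z\|_{H^1}^2\le C(s+a^2)$, and so
\begin{equation}\label{eqn:key}
\cD(z)\ge\frac{cs^2}{s+a^2}.
\end{equation}
We are done if $a^2\le s$, so assume $a^2>s$.

Let $\theta_0\in S$ satisfy $p(\theta_0)=-a$. It is an eigenvector of $D^2p$, so $p(\theta_0+\xi)=-a+p(\xi)$ for $\xi\perp\theta_0$. We claim there is an orthogonal splitting $\xi=(\xi',\xi'')\in\R^m\times\R^{n-1-m}$ of $\theta_0^\perp$ with
\[
p(\xi)\le C|\xi'|^2+Ca|\xi''|^2.
\]
This is clear if $m=n-1$. Otherwise $\|p-p_*\|\le\|p-z\|+2\|z-y\|\le Ca$, and we choose the second factor inside $\theta_0^\perp\cap\{p_*=0\}$.

Let $g(\xi)=(z-p)\big((\theta_0+\xi)/|\theta_0+\xi|\big)$. Since $z\ge0$, we have $g\ge a/4$ when $|\xi'|\le c\sqrt a$ and $|\xi''|\le c$. Recall the capacity of a ball: if $f\in H^1(B_1^m)$ and $f\ge1$ on $B_\rho^m$, $\rho\le1/2$, then $\|f\|_{H^1}^2$ is at least $c$, $c/|\log\rho|$ or $c\rho^{m-2}$, according as $m=1$, $m=2$ or $m\ge3$. Apply this for each fixed $\xi''$ and integrate over $|\xi''|\le c$. We obtain
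\[
s\ge c\|z-p\|_{H^1}^2\ge\begin{cases}ca^2&m=1,\\ ca^2/\log(C/a)&m=2,\\ ca^{(m+2)/2}&m\ge3.\end{cases}
\]
Using $a^2>s$ when $m=2$, each line gives $a^2\le Cs^2/\omega_m(s)$. Now \eqref{eqn:key} gives $\cD(z)\ge c\,\omega_m(s)$.

\smallskip
\emph{Case 3: $s<-c_1a_-/2$.} Since $s\ge-C$, we have $a_+\le a_-\le C$, and so $\|z\|_{H^1}\le C$. Since $a_-^2\ge|s|$, we also have $s\le-c_1^2/4$. We claim that $\cD(z)\ge\eps(n,\eta)$.

Otherwise there are such traces $z_i$ with $\cD(z_i)\to0$ and $z_i\rightharpoonup z$ in $H^1(S)$. Write $w_i=z_i-\frac1{2n}$. By Lemma \ref{lem:segment}, $\liminf Q(w_i,y-z_i)\ge0$ for every nonnegative $y\in H^1(S)$. Taking $y=z$ gives $\limsup Q(w_i)\le Q(w)$, so the convergence is strong. Hence $Q(w,y-z)\ge0$ for all such $y$. By \eqref{eqn:ob-slice}, this is the variational inequality which says that $r^2z$ solves the obstacle problem. A $2$-homogeneous solution is zero, a half-space solution, or an element of $\cB$ \cite{Ca}, so its energy is $-\Theta$, $-\Theta/2$ or $0$. But $-\Theta/2+\eta\le\cE(r^2z)<0$, a contradiction.
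\end{proof}

\subsection{Proof of the exact rates}

Let $u,p_*,m,L$ be as in Theorem \ref{thm:rate}, with $u\not\equiv p_*$. Constants may now depend on $u$. Write $x=(x',x'')\in L^\perp\times L$, and for $r<1/4$ set
\[
w_r=u_r-p_*,\qquad\delta=\delta(r)=\|w_r\|,\qquad K_r=\{u_r=0\}\cap B_3.
\]
Then $\Delta w_r=-\chi_{\{u_r=0\}}$. As for any difference of two solutions, the positive and negative parts of $w_r$ are subharmonic.

Let $\mathcal P$ be the space of harmonic quadratic forms, with the inner product of $L^2(S)$. Let $\cQ\subset\mathcal P$ be the compact set of those $q$ with $\|q\|=1$ which, in some orthonormal coordinates $y_i$ on $L$, have the form
\begin{equation}\label{eqn:Q}
q=\tau|x'|^2-\sum_{i=1}^{n-m}b_iy_i^2,\qquad b_i\ge0,\qquad\sum_ib_i=m\tau.
\end{equation}

We use the following result of Figalli and Serra \cite[Lemma 2.6, Proposition 2.10]{FS}. There is an integer $k_*\ge2$ such that $0<\delta(r)\le Cr^{k_*-2}$. Every sequence $r\to0$ has a subsequence along which $w_r/\delta$ converges weakly in $H^1(B_1)$ to a nonzero $k_*$-homogeneous harmonic polynomial $q$. If $k_*=2$, then $q\in\cQ$.

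If $k_*\ge3$ we are in the first alternative, so assume $k_*=2$. Applying the result at radius $4r$ and using compactness of the trace on $S$, we see that $\delta(4r)/\delta(r)\to1$, and that the convergence holds weakly in $H^1(B_4)$. Put $\nu(\delta)=\delta/|\log\delta|$ if $m=2$, and $\nu(\delta)=\delta^{m/2}$ if $m\ge3$.

\begin{lemma}[Size of the contact set]\label{lem:contact}
There is a $\kappa(p_*)>0$, equal to $4\pi$ if $m=2$, with the following property. If $w_r/\delta\rightharpoonup q$ along a sequence $r\to0$, then along it
\[
\nu(\delta)^{-1}\chi_{K_r}\,dx\rightharpoonup\kappa|q|^{m/2}\,\haus^{n-m}\llcorner L\quad\text{as measures in }B_2.
\]
\end{lemma}

\begin{proof}
By subharmonicity $|w_r|\le C\delta$ in $B_3$. On $K_r$ we have $p_*=-w_r$, so
\begin{equation}\label{eqn:tube}
K_r\subset\{|x'|\le C\sqrt\delta\}.
\end{equation}
It therefore suffices to test against functions $\varphi(x'')$ with $\varphi\in C_c^\infty(L\cap B_2)$.

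Since $\Delta w_r/\delta\to0$ as distributions in $B_4$, we have $|K_r|=o(\delta)$. Write $w_r=H_r+\Gamma\chi_{K_r}$, where $\Gamma$ is the Green operator of $-\Delta$ in $B_3$ and $H_r$ is harmonic. Then $\Gamma\chi_{K_r}/\delta\to0$ in $L^1$, and so $H_r/\delta\to q$ locally uniformly in $B_3$.

\smallskip
\emph{The case $m=2$.} Let $y\in L\cap B_2$. We have $w_r(y)=u_r(y)\ge0$. The mean value inequality for $(w_r)_+$ on arbitrarily small balls gives $\limsup w_r(y)/\delta\le q_+(y)=0$. Thus $w_r/\delta\to0$ boundedly on $L\cap B_2$.

Let $\zeta=\Gamma(\varphi\,\haus^{n-2}\llcorner L)$. The function $\zeta-\frac1{2\pi}\varphi(x'')\log\frac1{|x'|}$ has bounded boundary values, and its Laplacian lies in $L^p$ for every $p<\infty$. Hence it is bounded in $B_3$. By Cauchy-Schwarz and \eqref{eqn:tube},
\[
\int_{K_r}\Big(1+\Big|\log\frac{\sqrt\delta}{|x'|}\Big|\Big)dx\le C|K_r|^{1/2}\delta^{1/2}=o(\delta).
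\]
By the symmetry of $\Gamma$,
\[
o(\delta)=\int_L\varphi w_r=\int_L\varphi H_r+\int_{K_r}\zeta=\delta\int_L\varphi q+\frac{|\log\delta|}{4\pi}\int_{K_r}\varphi(x'')\,dx+o(\delta).
\]
As $q\le0$ on $L$, this is the claim.

\smallskip
\emph{The case $m\ge3$.} Comparison with the Newtonian potential of the cylinder in \eqref{eqn:tube} gives
\[
0\le\Gamma\chi_{K_r}\le C\delta\,(1+|x'|/\sqrt\delta)^{2-m}.
\]
Fix $y\in L\cap B_2$ and let $b=|q(y)|$. The solutions $U_r(x)=\delta^{-1}u_r(y+\sqrt\delta x)$ are locally bounded. So they subconverge locally uniformly to an entire solution $U$, and
\[
|U-p_*+b|\le C(1+|x'|)^{2-m}.
\]

For each $b$, at most one solution $U^b$ satisfies a bound of this form. Indeed, the absolute difference of two of them is subharmonic, and its averages over large balls tend to zero. Consequently $U^b$ is independent of $x''$, $U^0=p_*$, and $U^b=bU^1(\cdot/\sqrt b)$ for $b>0$. Here $U^1$ exists because $q\not\equiv0$ on $L$. Let $\kappa$ be the $m$-dimensional measure of the bounded set $\{U^1=0\}\cap L^\perp$. If $\kappa=0$, then $U^1=p_*-1$ by Liouville's theorem, which contradicts $U^1\ge0$. So $\kappa>0$.

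Since $\chi_{\{U_r=0\}}=1-\Delta U_r$, these functions converge weakly-$*$ in $L^\infty$ to $\chi_{\{U^b=0\}}$. With \eqref{eqn:tube}, this gives
\[
\frac{|K_r\cap\{|x''-y|<\sqrt\delta\}|}{\delta^{m/2}\,\haus^{n-m}(L\cap B_{\sqrt\delta})}\to\kappa|q(y)|^{m/2}
\]
boundedly in $y$. Multiply by $\varphi(y)$ and integrate over $L$. By Fubini the left side becomes $\delta^{-m/2}\int_{K_r}\varphi(x'')dx+O(\sqrt\delta)$, and the claim follows.
\end{proof}

Define the $C^1$ function $\Phi(q)=\int_{L\cap B_1}|q|^{(m+2)/2}d\haus^{n-m}$ on $\mathcal P$, and let $\nabla^T\Phi$ be its gradient along the unit sphere of $\mathcal P$.

\begin{lemma}\label{lem:crit}
If $m=2$, then $\Phi=\frac1{2\pi}$ on $\cQ$. If $m\ge3$, $q\in\cQ$ and $\nabla^T\Phi(q)=0$, then the nonzero $b_i$ in \eqref{eqn:Q} are all equal.
\end{lemma}

\begin{proof}
Let $m=2$ and $A=4\tau^2+2\sum b_i^2$. Computing Gaussian moments, and using $\sum b_i=2\tau$, we find
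\[
\int_{\R^n}q^2e^{-|x|^2/2}=(2\pi)^{n/2}A,\qquad\int_Lq^2e^{-|x|^2/2}=(2\pi)^{(n-2)/2}A.
\]
In polar coordinates these integrals equal $Z\|q\|^2$ and $Z\Phi(q)$, where $Z=\int_0^\infty r^{n+3}e^{-r^2/2}dr=(n+2)\int_0^\infty r^{n+1}e^{-r^2/2}dr$. So $\Phi(q)=\frac1{2\pi}$.

Let $m\ge3$. Write $\beta=\sum b_iy_i^2$, and let $\bE$ denote the standard Gaussian mean on $L$. Test the Lagrange condition with $Y_i=y_i^2-|x'|^2/m$, for which $\langle q,Y_i\rangle=-c(n)(b_i+\tau)$. By homogeneity we get a number $\ell$ with $\bE[\beta^{m/2}y_i^2]=\ell(b_i+\tau)$ for all $i$. Gaussian integration by parts turns this into
\[
\bE[\beta^{m/2}]+mb_iT_i=\ell(b_i+\tau),\qquad T_i=\bE[\beta^{m/2-1}y_i^2].
\]
Summing over $i$ gives $n\bE[\beta^{m/2}]=n\ell\tau$. Hence $mT_i=\ell$ whenever $b_i>0$.

Let $\tilde\beta$ be $\beta$ with $y_i$ and $y_l$ exchanged. Then $\beta-\tilde\beta=(b_i-b_l)(y_i^2-y_l^2)$, and
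\[
2(T_i-T_l)=\bE\big[(\beta^{m/2-1}-\tilde\beta^{m/2-1})(y_i^2-y_l^2)\big].
\]
This is positive if $b_i>b_l$, since $m>2$. So the nonzero $b_i$ coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}(2)]
Let $t=-\log r$, let $h(t)$ be the projection of $w_r|_S$ onto $\mathcal P$, and put $g=\|h\|$ and $\hat h=h/g$. By \cite{FS} and compactness of the trace, $\|w_r-h\|=o(\delta)$ and $\mathrm{dist}(\hat h,\cQ)\to0$. For $Y\in\mathcal P$, Green's formula gives
\[
\langle\dot h,Y\rangle=-\int_S(x\cdot Dw_r-2w_r)Y=-\int_{B_1}Y\Delta w_r=\int_{K_r\cap B_1}Y.
\]
Lemma \ref{lem:contact} applies along a subsequence of any sequence $t\to\infty$, and the limit measure does not charge $S$. Therefore
\begin{equation}\label{eqn:flow}
\dot h=-\nu(g)\Big(\frac{2\kappa}{m+2}\nabla\Phi(\hat h)+o(1)\Big),\qquad\dot g=-\nu(g)\big(\kappa\Phi(\hat h)+o(1)\big).
\end{equation}

If $m=2$, Lemma \ref{lem:crit} gives $\dot g=-(2+o(1))g/|\log g|$. So $\frac d{dt}(\log g)^2\to4$, which is the claim.

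Let $m\ge3$. Introduce a new time $s$ by $ds=\frac{2\kappa}{m+2}g^{m/2-1}dt$. Since $\frac d{ds}\log g$ is bounded and $g\to0$, we have $s\to\infty$. By \eqref{eqn:flow},
\[
\frac{d\hat h}{ds}=-\nabla^T\Phi(\hat h)+o(1),\qquad\frac d{ds}\Phi(\hat h)=-\|\nabla^T\Phi(\hat h)\|^2+o(1).
\]
Let $\cQ_j\subset\cQ$ consist of the $q$ which have exactly $j$ nonzero $b_i$, all equal. These are finitely many disjoint compact sets, and $\Phi$ is a positive constant $\Phi_j$ on each. By Lemma \ref{lem:crit} they contain all the critical points in $\cQ$.

We claim that $\Phi(\hat h)$ converges. Otherwise it attains some value different from every $\Phi_j$, with nonnegative derivative, at a sequence of times tending to infinity. Along these times $\nabla^T\Phi(\hat h)\to0$. A limit point is then a critical point in $\cQ$ with that value, which is impossible.

It follows that $\int_s^{s+1}\|\nabla^T\Phi(\hat h)\|^2\to0$. As $\hat h$ is Lipschitz in $s$, every limit point of $\hat h$ is critical. The set of limit points is connected, so it lies in a single $\cQ_j$. Now \eqref{eqn:flow} gives
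\[
\frac d{dt}\,g^{-\frac{m-2}2}\to\frac{m-2}2\,\kappa\,\Phi_j.
\]
So $t^{2/(m-2)}g$ converges to a positive constant depending only on $p_*$ and $j$. Since $\mathrm{dist}(\hat h,\cQ_j)\to0$ and $\|w_r-h\|=o(g)$, the proof is complete.
\end{proof}

It remains to see that the second alternative occurs. The construction is due to Figalli and Serra \cite[Appendix]{FS}; we include a version of it for completeness.

\begin{lemma}\label{lem:exist}
For every $m\in\{2,\dots,n-1\}$ there is a solution with $p_*$ of rank $m$ and $k_*=2$.
\end{lemma}

\begin{proof}
By adding dummy variables we may assume $m=n-1$. For $\tau\ge0$ let $u^\tau$ be the solution in $Z=\{|x'|<1,\ |x_n|<1\}$ with boundary values $\tau(1-x_n^2)$. It is radial in $x'$, even in $x_n$, and continuous in $\tau$. Comparing it with its reflections in the planes $\{x_n=a\}$, $0<a<1$, gives $x_n\del_nu^\tau\le0$.

We have $u^0=0$, while $u^\tau(0)>0$ for large $\tau$. Let $\tau_*$ be the largest $\tau$ with $u^\tau(0)=0$, and let $u=u^{\tau_*}$. For $\tau>\tau_*$ nondegeneracy gives $\sup_{B_r}u^\tau\ge r^2/(2n)$, and this bound passes to $u$. So $0$ is a free boundary point of $u$, and it is singular by symmetry. As $u$ vanishes on the axis, $p_*=|x'|^2/(2m)$. If $u=p_*$ near $0$, then analytic continuation off the axis would give $u=p_*$ in $Z$, contrary to the boundary values.

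Any limit $q$ of $w_r/\delta$ is radial in $x'$ and satisfies $x_n\del_nq\le0$. If $k_*\ge3$, then $\del_nq$ is orthogonal to $x_n$ on $S$, so $\del_nq=0$. Then $q$ is a radial homogeneous harmonic polynomial in $x'$ of positive degree, so $q=0$. This contradiction shows $k_*=2$.
\end{proof}

\begin{thebibliography}{EdSV}

\bibitem[AC]{AC} H. W. Alt, L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981).

\bibitem[Ca]{Ca} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. 4 (1998).

\bibitem[CT]{CT} M. Carducci, G. Tortone, \emph{Uniqueness of the blow-up for some Alt-Phillips cones}, arXiv:2606.17015.

\bibitem[CV]{CV} M. Carducci, B. Velichkov, \emph{Uniqueness of one-phase cones with isolated singularity}, arXiv:2609.35175.

\bibitem[CL]{CL} M. Cicalese, G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. 206 (2012).

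\bibitem[CSV]{CSV} M. Colombo, L. Spolaor, B. Velichkov, \emph{A logarithmic epiperimetric inequality for the obstacle problem}, Geom. Funct. Anal. 28 (2018).

\bibitem[DET]{DET} G. David, M. Engelstein, T. Toro, \emph{Free boundary regularity for almost-minimizers}, Adv. Math. 350 (2019).

\bibitem[DT]{DT} G. David, T. Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem[DS]{DS} D. De Silva, O. Savin, \emph{Almost minimizers of the one-phase free boundary problem}, Comm. Partial Differential Equations 45 (2020).

\bibitem[EFW]{EFW} S. Eberle, A. Figalli, G. S. Weiss, \emph{Complete classification of global solutions to the obstacle problem}, Ann. of Math. 201 (2025).

\bibitem[EdSV]{EdSV} N. Edelen, L. Spolaor, B. Velichkov, \emph{The symmetric (log-)epiperimetric inequality and a decay-growth estimate}, arXiv:2304.11129.

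\bibitem[EnSV]{EnSV} M. Engelstein, L. Spolaor, B. Velichkov, \emph{Uniqueness of the blow-up at isolated singularities for the Alt-Caffarelli functional}, Duke Math. J. 169 (2020).

\bibitem[FS]{FS} A. Figalli, J. Serra, \emph{On the fine structure of the free boundary for the classical obstacle problem}, Invent. Math. 215 (2019).

\bibitem[HV]{HV} M. A. Herrero, J. J. L. Vel\'azquez, \emph{On the melting of ice balls}, SIAM J. Math. Anal. 28 (1997).

\bibitem[KN]{KN} D. Kinderlehrer, L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa 4 (1977).

\bibitem[Ku]{Ku} K. Kurdyka, \emph{On gradients of functions definable in o-minimal structures}, Ann. Inst. Fourier 48 (1998).

\bibitem[RSSS]{RSSS} R. Rossi, G. Savar\'e, A. Segatti, U. Stefanelli, \emph{Weighted energy-dissipation principle for gradient flows in metric spaces}, J. Math. Pures Appl. 127 (2019).

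\bibitem[SY]{SY} O. Savin, H. Yu, \emph{Contact points with integer frequencies in the thin obstacle problem}, Comm. Pure Appl. Math. 76 (2023).

\bibitem[SV]{SV} L. Spolaor, B. Velichkov, \emph{An epiperimetric inequality for the regularity of some free boundary problems: the 2-dimensional case}, Comm. Pure Appl. Math. 72 (2019).

\bibitem[We]{We} G. S. Weiss, \emph{A homogeneity improvement approach to the obstacle problem}, Invent. Math. 138 (1999).

\end{thebibliography}

\end{document}
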